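\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathcal{N}}
\def\po{\partial\Omega}
\def\br{\overline\rho}
\def\bs{\overline\sigma}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{The Khavinson--Shapiro conjectures for cubic and hyperbolic
boundaries via two-plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khavinson and Shapiro conjectured that ellipsoids are the only bounded domains
in $\R^n$ on which polynomial (or entire) Dirichlet data always have polynomial
(or entire) solutions. For $n\ge3$ we find an obstruction to entire solvability
that can be read off from the two-plane sections of the boundary. We use it to
prove both conjectures for domains bounded by cubic hypersurfaces and, more
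generally, by hyperbolic hypersurfaces of any degree.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, and consider the Dirichlet problem
\begin{equation}\label{dir}
\Delta h=0\ \text{ in }\Omega,\qquad h=p\ \text{ on }\po .
\end{equation}
If $\Omega$ is an ellipsoid, then $h$ is a polynomial whenever $p$ is, and
Khavinson and Shapiro \cite{KS92} showed that $h$ is entire whenever $p$ is.
They conjectured that each of these properties characterizes ellipsoids.
Either property implies
\begin{quote}
(E)\quad for every polynomial $p$, problem (\ref{dir}) is solved by a function
that is harmonic on all of $\R^n$.
\end{quote}
Such a function extends holomorphically to $\C^n$, and we call it entire.

Our purpose is to show, for $n\ge3$ and several classes of boundaries, that
(E) already forces $\Omega$ to be an ellipsoid. We use data that concentrate
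near a two-plane. After rescaling, the solutions converge to a solution of a
Schr\"odinger equation whose time variable runs along a complex null line.
This limit is determined by its values at one time, while the boundary
condition prescribes it each time the line meets the complexified boundary.

Let $\N$ be the set of null vectors $\rho=\frac12(e_1-ie_2)$, where
$e_1,e_2\in\R^n$ are orthonormal. Thus $\rho\cdot\rho=0$ and
$\rho\cdot\br=\frac12$ for the bilinear dot product, and $\N$ is invariant
under conjugation and under multiplication by unimodular scalars. Each
$\rho\in\N$ determines a two-plane $\Pi=\mathrm{span}\{e_1,e_2\}$ and
coordinates
\begin{equation}\label{coord}
x=z\rho+w\br+y,\qquad z=2x\cdot\br,\quad w=2x\cdot\rho,\quad
y\in\Pi^\perp\otimes\C ,
\end{equation}
in which $\Delta=4\partial_z\partial_w+\Delta_y$. For real $x$ we have
$w=\overline z$.

\medskip
{\bf Definition} Let $\psi$ be entire and let $B=B(0;r)\subset\R^n$ be an open
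ball. For $\rho\in\N$ put $\psi_\rho(w)=\psi(r(\rho+w\br))$, and let
$\nu(\rho)$ be the number of zeros of $\psi_\rho$ in $|w|<1$, with
multiplicity. We call $B$ {\it admissible} for $\psi$ if

(i) for every $\rho$, we have $\psi_\rho\not\equiv0$ and $\nu(\rho)\ge1$;

(ii) for some $\rho_0$, we have $\nu(\rho_0)\ge2$.
\medskip

For real $\psi$, the number $\nu(\rho)$ counts those Schwarz reflections of the
point $re_1\in\partial B$, in the curve cut out by $\psi$ on $\Pi$, that land
inside $B$. The origin may be placed anywhere. From now on $n\ge3$. Our main
result is the following.

\begin{thm}\label{thm1}
Let $\psi$ be an entire function that divides every entire function vanishing
on $\po$. If some ball containing $\overline\Omega$ is admissible for $\psi$,
then {\rm(E)} fails. More precisely, in the coordinates {\rm(\ref{coord})} of
$\rho_0$, the datum $z^j\overline z$ has no entire solution for any
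sufficiently large $j$.
\end{thm}

A real polynomial $f$ is {\it hyperbolic with respect to} $x_0$ if
$f(x_0)\ne0$ and $t\mapsto f(x_0+t\theta)$ has only real zeros for every
$\theta\in\R^n$.

\begin{thm}\label{thm2}
Suppose that $\po$ lies in the zero set of a nonzero real polynomial which is
hyperbolic with respect to a point of $\Omega$, or which has degree at most
three. If {\rm(E)} holds, then $\Omega$ is an ellipsoid.
\end{thm}

No smoothness or symmetry is assumed. The theorem covers all bounded rigidly
convex domains in the sense of \cite{HV07}, and so all bounded spectrahedra
$\{I+\sum x_jA_j>0\}$ with $A_j$ symmetric.

If $\po$ lies in a real algebraic hypersurface, let $\psi_\Omega$ be the
product of the distinct irreducible real polynomials that vanish on some
$(n-1)$-dimensional submanifold contained in $\po$. Thm.~\ref{thm1} has two
further consequences.

\begin{thm}\label{thm3}
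Suppose that the restriction of the leading form of $\psi_\Omega$ to every
two-dimensional subspace of $\R^n$ is nonzero and is not a product of real
linear forms. If {\rm(E)} holds, then $\Omega$ is an ellipsoid.
\end{thm}

\begin{thm}\label{thm4}
Let $Q$ be a positive definite quadratic form, and let $P$ be a real polynomial
of degree $k\ge3$ whose leading form $P_k$ is not divisible by $Q$. For all
small $\epsilon>0$, {\rm(E)} fails for the component of $\{Q+\epsilon P<1\}$
containing the origin.
\end{thm}

\noindent{\bf Remark}

In the plane, obstructions to continuing solutions of (\ref{dir}) were obtained
from the Schwarz function and from complex ``lightning bolts'' in
\cite{E92,HS94,L09}. Thm.~\ref{thm1} is a higher-dimensional relative of those
arguments. The polynomial conjecture has recently been proved for $n=2$; see
\cite{P26a} and \cite[Ch.~13]{P26b}. The proof in \cite{P26a} uses the special
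form of planar harmonic divisors and leaves $n\ge3$ open.

In higher dimensions, Render \cite{R08} proved the polynomial conjecture when
the leading form of $\psi_\Omega$ has a nonconstant nonnegative factor, and the
entire conjecture when that form is definite. Thm.~\ref{thm3} extends the
latter result. Lundberg and Render \cite{LR11} proved the polynomial conjecture
under the extra hypothesis $\deg h\le\deg p+C$. In Thms.~\ref{thm2} and
\ref{thm4} there is no hypothesis on the degree or growth of $h$, and the
leading form may change sign or even be harmonic. For example,
Thm.~\ref{thm2} applies to the convex body bounded by Cayley's cubic
$|x|^2=1+2x_1x_2x_3$, where the datum $|x|^2$ does have a polynomial solution.

We do not prove the conjectures for arbitrary domains; see Section~4.

\section{Concentration near a two-plane}

The proof of Thm.~\ref{thm1} uses a norm that is compatible with concentration
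near two-planes. For $x\in\C^n$ and $h$ entire and harmonic, set
\[
\ell(x)=\max_{\sigma\in\N}|2x\cdot\bs|,\qquad
\|h\|=\sup_{0\le t<1,\ \sigma\in\N}(1-t)^{1/2}|h(t\sigma)| .
\]
Then $\ell(x)=|x|$ on $\R^n$ and $\ell=1$ on $\N$. The convex open set
$L=\{\ell<1\}$ is the Lie ball.

\begin{thm}\label{thm5}
For every entire harmonic function $h$,
\begin{equation}\label{crude}
|h(x)|\le C\|h\|(1-\ell(x))^{-n},\qquad x\in L .
\end{equation}
Furthermore, let $0<\kappa<1$, and suppose that in the coordinates of some
$\rho\in\N$
\begin{equation}\label{tube}
|z|=1-\delta,\quad 0<\delta\le\frac{1-\kappa}2,\qquad |w|\le\kappa,\qquad
|y|^2\le\frac{1-\kappa}{8}\,\delta .
\end{equation}
Then
\begin{equation}\label{sharp}
\ell(x)\le1-\frac\delta2,\qquad |h(x)|\le C_\kappa\|h\|\,\delta^{-1/2}.
\end{equation}
\end{thm}

It is essential that the power of $\delta$ in (\ref{sharp}) is the same as in
the definition of $\|h\|$. We prove Thm.~\ref{thm5} in Section~2. The rescaled
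solutions will be defined on the convex domain
\[
D_\kappa=\Bigl\{(\zeta,w,\eta)\in\C\times\C\times\C^{n-2}:\ |w|<\kappa,\
|\eta|^2<\frac{1-\kappa}{8}\re\zeta\Bigr\},
\]
where the following uniqueness statement holds.

\begin{lem}\label{lem6}
Let $H$ be holomorphic on $D_\kappa$, with
\begin{equation}\label{schr}
4\partial_\zeta\partial_wH=\Delta_\eta H,\qquad |H|\le C(\re\zeta)^{-1/2}.
\end{equation}
If $H$ vanishes on a slice $\{w=w_0\}$ with $|w_0|<\kappa$, then $H\equiv0$.
\end{lem}

\begin{proof}
Write $H=\sum_m a_m(\zeta,\eta)(w-w_0)^m$ near the slice. Then $a_0=0$ and
$4(m+1)\partial_\zeta a_{m+1}=\Delta_\eta a_m$. For fixed $\eta$, the variable
$\zeta$ ranges over a half-plane, and Cauchy's estimates show that $a_m\to0$ as
$\re\zeta\to\infty$. By induction, every $a_m$ vanishes.
\end{proof}

We next describe the rescaling. Let $\delta_j\to0^+$ and $\rho_j\to\rho$ in
$\N$. Identify the spaces $\Pi_j^\perp\otimes\C$ with $\C^{n-2}$ by real
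orthonormal bases, and put
\[
X_j(\zeta,w,\eta)=(1-\delta_j\zeta)\rho_j+w\br_j+\delta_j^{1/2}\eta .
\]
On compact subsets of $D_\kappa$ we have
$1-|1-\delta_j\zeta|=\delta_j(\re\zeta+o(1))$, so $X_j$ satisfies (\ref{tube})
for large $j$. Let $g_j$ be entire and harmonic, with $\|g_j\|$ bounded. By
(\ref{sharp}) and Montel's theorem, along a subsequence
\begin{equation}\label{lim}
\delta_j^{1/2}\,g_j\circ X_j\to H\quad\text{locally uniformly on }D_\kappa .
\end{equation}
Each function on the left solves the equation in (\ref{schr}), because
$\Delta=4\partial_z\partial_w+\Delta_y$. Hence $H$ satisfies (\ref{schr}).

Boundary conditions pass to the limit as follows. Suppose that
$g_j-f_j=\psi q_j$ with $f_j,q_j$ entire, and that
$\delta_j^{1/2}f_j\circ X_j\to F$ locally uniformly. Take $r=1$ in the
definition of $\psi_\rho$, and suppose that $\psi_\rho\not\equiv0$. Then
\begin{equation}\label{div}
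\psi_\rho(w)\ \text{ divides }\ H-F\ \text{ on }D_\kappa .
\end{equation}
Indeed, $\psi\circ X_j\to\psi_\rho(w)$ locally uniformly. Thus
$\delta_j^{1/2}q_j\circ X_j$ converges, locally uniformly in $(\zeta,\eta)$, on
each circle $|w|=\kappa'<\kappa$ that contains no zero of $\psi_\rho$. By the
maximum principle it also converges inside that circle.

\medskip
{\it Proof of Thm.~\ref{thm1}.} After a dilation, the admissible ball is the
unit ball. Let $w_1,w_2$ be two zeros of $\psi_{\rho_0}$ in the unit disc, with
$w_1=w_2$ allowed if the zero is multiple. In the coordinates of $\rho_0$, set
\[
p_j=j^{1/2}z^j(w-w_1).
\]
Suppose that $z^jw$ has an entire solution for infinitely many $j$. Since $z^j$
is harmonic, $p_j$ then has an entire solution $h_j$ for those $j$, and $\psi$
divides $h_j-p_j$. On $L$ we have $|z|,|w|\le\ell$, so
\begin{equation}\label{data}
|p_j|\le 2j^{1/2}\ell^{\,j}\le C(1-\ell)^{-1/2}.
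\end{equation}
The first inequality shows that $p_j\to0$ uniformly on $\po$. By the maximum
principle, $h_j\to0$ on $\Omega$.

We claim that $\|h_j\|$ is bounded. If not, pass to a subsequence with
$\|h_j\|\to\infty$, put $g_j=h_j/\|h_j\|$, and choose $\delta_j\in(0,1]$ and
$\rho_j\in\N$ such that
\begin{equation}\label{peak}
\delta_j^{1/2}\,|g_j((1-\delta_j)\rho_j)|\ge\tfrac12 .
\end{equation}
By (\ref{crude}) the $g_j$ form a normal family on $L$. Every limit vanishes on
$\Omega$, and hence on $L$. So $g_j\to0$ locally uniformly on $L$, which forces
$\delta_j\to0$. We may assume that $\rho_j\to\rho$. By admissibility,
$\psi_\rho$ has a zero $w_0$ in the unit disc. Choose $\kappa\in(|w_0|,1)$ and
form the limit (\ref{lim}). By (\ref{data}) and the first part of
(\ref{sharp}), the functions $f_j=p_j/\|h_j\|$ have rescaled limit $F=0$. Then
(\ref{div}) shows that $H$ vanishes on $\{w=w_0\}$, and Lemma~\ref{lem6} gives
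$H\equiv0$. But $|H(1,0,0)|\ge\frac12$ by (\ref{peak}). This proves the claim.

We can therefore form the limit (\ref{lim}) with $g_j=h_j$, $f_j=p_j$,
$\rho_j=\rho_0$, $\delta_j=1/j$ and $\max(|w_1|,|w_2|)<\kappa<1$. This time
\[
F=e^{-\zeta}(w-w_1),
\]
and $(w-w_1)(w-w_2)$ divides $H-F$ by (\ref{div}). In particular $H$ vanishes
on $\{w=w_1\}$, so $H\equiv0$ by Lemma~\ref{lem6}. Then $(w-w_1)(w-w_2)$
divides $F$, which is false. \qed

\section{Weighted estimates}

We now prove Thm.~\ref{thm5}. We use the classical representation of harmonic
functions by integrals over the null cone (see \cite{M98}), and an estimate of
the kind introduced by Forelli and Rudin \cite{FR74}.

Let $d\sigma$ be the $SO(n)$-invariant probability measure on $\N$. It is also
invariant under $\sigma\mapsto e^{i\phi}\sigma$. Let $\mathcal H_m$ be the
space of homogeneous harmonic polynomials of degree $m$, and let $d_m$ be its
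dimension. The operator
\[
h\longmapsto\int_\N h(\sigma)(2x\cdot\bs)^m\,d\sigma
\]
maps $\mathcal H_m$ to itself and commutes with rotations. Its trace is
$\int(2\sigma\cdot\bs)^md\sigma=1$, so by Schur's lemma it equals $d_m^{-1}I$.
By phase invariance it annihilates $\mathcal H_{m'}$ for $m'\ne m$. Expanding
$h$ in homogeneous terms, we obtain, for $x\in L$,
\[
h(x)=\int_0^1\!\!\int_\N h(t\sigma)K(2t\,x\cdot\bs)\,d\sigma\,dt,\qquad
K(\xi)=\sum_m(2m+1)d_m\xi^m .
\]
Since $\sum d_m\xi^m=(1+\xi)(1-\xi)^{1-n}$, we have $|K(\xi)|\le C|1-\xi|^{-n}$
in the unit disc. Also $3|1-t\xi|\ge|1-\xi|+1-t$ there. Writing
$\xi=\xi(\sigma)=2x\cdot\bs$, we find
\begin{equation}\label{ker}
|h(x)|\le C\|h\|\int_0^1\!\!\int_\N
\frac{d\sigma\,dt}{(1-t)^{1/2}\,(|1-\xi|+1-t)^{n}} .
\end{equation}
As $|\xi|\le\ell(x)$, this gives (\ref{crude}).

Now let $x$ satisfy (\ref{tube}). Decompose
$\bs=\alpha\br+\beta\rho+\sigma'$, with $\sigma'\in\Pi^\perp\otimes\C$. The
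relations $\bs\cdot\bs=0$ and $|\sigma|^2=\frac12$ become
\[
\alpha\beta+\sigma'\cdot\sigma'=0,\qquad
|\alpha|^2+|\beta|^2+2|\sigma'|^2=1 .
\]
They imply $|\alpha|+|\beta|\le1$. With $d=1-|\alpha|$, we thus have
$|\beta|\le d$ and $|\sigma'|^2\le d$. Put $a=(1-\kappa)/2$, so that
$|z|-\kappa\ge a$ and $|y|^2\le a\delta/4$. From
$\xi=z\alpha+w\beta+2y\cdot\sigma'$ we get
\begin{equation}\label{xi}
|\xi|\le|z|-ad+2|y|\sqrt d\le|z|-\frac{ad}2+\frac{2|y|^2}{a}
\le1-\frac\delta2-\frac{ad}2 .
\end{equation}
This proves the first part of (\ref{sharp}).

For the second part, we show that
\begin{equation}\label{meas}
\int_{\{|1-\xi|<s\}}d\sigma\le C_\kappa s^{n-1},\qquad s>0 .
\end{equation}
By (\ref{xi}), the region of integration lies in $\{d<2s/a\}$. A direct
computation shows that $\sqrt d$ is the Euclidean distance from $\sigma$ to the
circle $\{e^{i\phi}\rho\}$. Since $\dim\N=2n-3$, the set $\{d<2s/a\}$ has
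measure at most $C_\kappa s^{n-2}$. This set is a union of circles
$\{e^{i\phi}\sigma\}$. Along each of them $\xi$ rotates about the origin, so
$|1-\xi|<s$ holds on a fraction at most $Cs$ of the circle. This proves
(\ref{meas}).

Since $|1-\xi|\ge\delta/2$, a dyadic decomposition and (\ref{meas}) give
\[
\int_\N\frac{d\sigma}{(|1-\xi|+1-t)^n}\le\frac{C_\kappa}{\delta+1-t}.
\]
Finally, $\int_0^1(1-t)^{-1/2}(\delta+1-t)^{-1}dt\le\pi\delta^{-1/2}$.
Inserting these bounds in (\ref{ker}) completes the proof of
Thm.~\ref{thm5}. \qed

\section{Counting reflections}

It remains to find admissible balls. We first record the properties of
$\psi_\Omega$ that are needed.

\begin{lem}\label{lem7}
Let $f$ be a nonzero real polynomial vanishing on $\po$. Then $\psi_\Omega$ is
a factor of $f$, and it divides every entire function vanishing on $\po$. If
{\rm(E)} holds, then $\psi_\Omega$ vanishes on $\po$, and either
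$\deg\psi_\Omega\ge3$ or $\Omega$ is an ellipsoid.
\end{lem}

\begin{proof}
Let $g$ be an irreducible real polynomial vanishing on an $(n-1)$-dimensional
manifold $\Gamma\subset\po$. The common zeros of coprime polynomials have
dimension at most $n-2$. Hence $g$ divides $f$, it is irreducible over $\C$,
and $\nabla g\neq0$ somewhere on $\Gamma$. Near such a point, $\Gamma$ is a
maximal totally real submanifold of the regular part of $\{g=0\}\subset\C^n$,
which is connected. So an entire function vanishing on $\po$ vanishes on
$\{g=0\}$. Since $\psi_\Omega$ is squarefree, the first assertion follows.

Assume (E), and let $h$ be the entire solution for $p=|x|^2$. The function
$|x|^2-h$ is strictly subharmonic, vanishes on $\po$, and is nonpositive on
$\overline\Omega$. It has no local maximum, so $\Omega$ is the interior of
$\overline\Omega$. The set $\Omega\setminus\{f=0\}$ is dense in $\Omega$ and is
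a union of components of $\{f\ne0\}$. Hence $\overline\Omega$, $\Omega$ and
$\po$ are semialgebraic. The set $\po$ disconnects every ball centered on it,
so it has dimension $n-1$ at each of its points. Therefore $\psi_\Omega$
vanishes on a dense subset of $\po$, and so on $\po$.

Thus $\Omega\setminus\{\psi_\Omega=0\}$ is a union of bounded components of
$\{\psi_\Omega\ne0\}$. A polynomial of degree at most two has at most one such
component, and it is a solid ellipsoid.
\end{proof}

On the unit circle, $\psi_\rho$ can be expressed through the restrictions of
$\psi$ to complexified real lines. Indeed, for $\tau\in\C$,
\begin{equation}\label{circle}
\rho+e^{2i\tau}\br=e^{i\tau}\theta(\tau),\qquad
\theta(\tau)=e_1\cos\tau-e_2\sin\tau .
\end{equation}
Note that $|e^{2i\tau}|<1$ exactly when $\im\tau>0$.

\begin{lem}\label{lem8}
Let $\psi$ be hyperbolic with respect to the origin. For every ball $B(0;r)$
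and every $\rho=\frac12(e_1-ie_2)$, we have $\psi_\rho\not\equiv0$, and
$\nu(\rho)$ is the number of zeros of $\psi(te_1)$ in $0<t<r$, with
multiplicity.
\end{lem}

\begin{proof}
Fix $\rho$ and let $r$ vary. For small $r$ we have $\nu(\rho)=0$. By
(\ref{circle}) and hyperbolicity,
$\psi_\rho(e^{2i\tau})=\psi(re^{i\tau}\theta(\tau))\ne0$ for $0<\tau<\pi$. So
the only possible zero of $\psi_\rho$ on the unit circle is $w=1$, and
$\nu(\rho)$ can change only at a radius $r_0$ with $\psi(r_0e_1)=0$.

Let $m$ be the multiplicity of the zero $r_0$ of $\psi(te_1)$. For real $\tau$,
the polynomial $t\mapsto\psi(t\theta(\tau))$ has only real zeros. Rellich's
theorem \cite{Re37} states that the roots of a real-rooted monic polynomial
depending analytically on one real parameter can be labelled analytically.
Together with the Weierstrass preparation theorem, it shows that near
$(r_0,0)$ the function $\psi(t\theta(\tau))$ is a nonvanishing function times
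$\prod_{l=1}^m(t-t_l(\tau))$. Here the $t_l$ are holomorphic, real for real
$\tau$, and satisfy $t_l(0)=r_0$.

Each equation $re^{i\tau}=t_l(\tau)$ has a unique solution $\tau_l(r)$ near
$0$. It is simple, and
\[
\im\tau_l'(r_0)=\im\frac1{t_l'(0)-ir_0}>0 .
\]
Thus exactly $m$ zeros of $\psi_\rho$ lie near $w=1$. They are outside the unit
circle for $r<r_0$, on it for $r=r_0$, and inside it for $r>r_0$.
\end{proof}

{\it Proof of Thm.~\ref{thm2}.} Let $f$ be the given polynomial. Suppose first
that $\deg f\le3$, and choose $x_0\in\Omega$ with $f(x_0)\ne0$. Every line
through $x_0$ meets $\po$ at least twice. The restriction of $f$ to the line
therefore has two real zeros, and hence only real zeros. So in either case $f$
is hyperbolic with respect to a point of $\Omega$, which we take as the origin.
Its factor $\psi=\psi_\Omega$ is then hyperbolic too.

Suppose that (E) holds and that $\Omega$ is not an ellipsoid. By
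Lemma~\ref{lem7}, $\psi$ vanishes on $\po$ and has degree at least three. If
$\overline\Omega\subset B(0;r)$, every radius of this ball meets $\po$, so
$\nu\ge1$ on $\N$ by Lemma~\ref{lem8}. On a line through the origin along which
the leading form is nonzero, $\psi$ has at least three real zeros, counted with
multiplicity. Two of them lie on the same side of the origin, so
Lemma~\ref{lem8} gives $\nu(\rho_0)\ge2$ for some $\rho_0$ once $r$ is large.
The ball is then admissible, which contradicts Thm.~\ref{thm1}. \qed

\medskip
{\it Proof of Thm.~\ref{thm3}.} By Lemma~\ref{lem7} and Thm.~\ref{thm1}, it
suffices to find an admissible ball containing $\overline\Omega$ when
$\psi=\psi_\Omega$ has degree $k\ge3$. Place the origin where $\psi\ne0$, and
let $\psi^{(k)}$ be the leading form.

The real linear factors of the binary form $\psi^{(k)}(z\rho+w\br)$ correspond
to its roots with $|w/z|=1$. Its other roots occur in pairs
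$w/z=c,\,1/\overline c$, with $0$ paired with $\infty$. By hypothesis,
$\psi^{(k)}(\rho+w\br)$ is therefore nontrivial and has a zero in the unit disc
for each $\rho$. It is the limit of $r^{-k}\psi_\rho$ as $r\to\infty$,
uniformly in $\rho$. By Hurwitz's theorem and the compactness of $\N$, there
are $\kappa\in(0,1)$ and $r_1$ such that, for $r\ge r_1$, every $\psi_\rho$ is
nontrivial and has a zero in $|w|\le\kappa$. We take $r_1$ so large that
$\overline\Omega\subset B(0;r_1)$.

Now fix $\rho$. If $\psi^{(k)}(\rho+w\br)$ has two zeros in the unit disc, all
large balls are admissible. Otherwise, since $k\ge3$, it has a zero on the unit
circle. The curve $\psi(z\rho+w\br)=0$ then contains a point with
$|z|,|w|>r_1$ and $\kappa<|w/z|<1/\kappa$. No component of this curve is a line
through the origin, so $w/z$ is nonconstant on each component. Moving the point
slightly, we may assume that $|w|\ne|z|$. After exchanging $\rho$ and $\br$ if
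necessary, $|w|<|z|$. Take $r=|z|$ and $\rho_0=(z/r)\rho$. Then $\psi_{\rho_0}$
has a zero of modulus $|w|/r\in(\kappa,1)$, besides the one of modulus at most
$\kappa$. So $B(0;r)$ is admissible. \qed

\medskip
{\it Proof of Thm.~\ref{thm4}.} Put $R=\epsilon^{-1/(k-2)}$. As
$\epsilon\to0$,
\[
R^{-2}(Q+\epsilon P-1)(Rx)\to\psi(x):=Q(x)+P_k(x),
\]
and the rescaled domain shrinks to the origin.

The polynomial $\psi$ is irreducible over $\C$. Indeed, its lowest order term
$Q$ is irreducible, so a proper factorization would contain a nonconstant
factor $g$ with $g(0)\ne0$. Choose $v\in\C^n$ with $Q(v)=0\ne P_k(v)$. Then
$g(tv)$ is nonconstant and divides $t^kP_k(v)$, which contradicts $g(0)\neq0$.
Irreducibility is an open condition on polynomials of degree $k$. Hence
$\psi_\Omega=Q+\epsilon P-1$ for small $\epsilon$. Admissibility is also an
open condition, by Hurwitz's theorem and compactness. By Lemma~\ref{lem7} and
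Thm.~\ref{thm1}, it thus suffices to find a ball $B(0;r)$ admissible for
$\psi$.

Define $r_0$ by $r_0^{2-k}=\max_{|\theta|=1}|P_k(\theta)|/Q(\theta)$. By
(\ref{circle}),
\[
\psi_\rho(e^{2i\tau})=r^2e^{2i\tau}Q(\theta(\tau))
\bigl[1+(r/r_0)^{k-2}b(\tau)e^{i(k-2)\tau}\bigr],
\]
where $b$ is real-analytic and $-1\le b\le1$ for real $\tau$. For $r<r_0$ the
bracket has positive real part, so $\nu(\rho)=1$ by the argument principle.

For $r=r_0$, a zero at a real point $\tau_0$ requires $|b(\tau_0)|=1$, and so
$b'(\tau_0)=0$. Such a zero is simple and moves with $d\tau/dr=i/r_0$. It
therefore enters the unit disc from outside. It follows that at $r=r_0$ every
$\psi_\rho$ is nontrivial and $\nu\equiv1$. By the choice of $r_0$, such a zero
does occur for some $\rho_0$. For $r$ slightly larger than $r_0$ we then have
$\nu(\rho_0)\ge2$, while condition (i) persists by compactness. \qed

\section{Remarks}

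(i) Let $f$ be hyperbolic with respect to $x_0$, and suppose that the component
of $\{f\ne0\}$ containing $x_0$ is bounded and is not an ellipsoid. Then the
Fischer operator $q\mapsto\Delta(fq)$ is not surjective, either on polynomials
or on entire functions. Otherwise we could solve $\Delta(fq)=\Delta p$ for
every polynomial $p$, and $h=p-fq$ would contradict Thm.~\ref{thm2}.

(ii) For an ellipsoid, Lemma~\ref{lem8} gives $\nu\equiv1$ for every ball that
is centered in $\Omega$ and contains $\overline\Omega$. So the second condition
in the definition of admissibility cannot be dropped.

(iii) The first condition is what limits the method, and it need not hold for
large balls. Consider
$\psi=|x|^2-1+\epsilon\re(x_1+ix_2-1)^4$. In the $(x_1,x_2)$-plane, the zeros
over the point $z=-r$ are $w=1-\omega(r+1)+O(1/r)$, where $\omega^4=-1$. All
four have modulus greater than $r$ when $r$ is large, so $\nu=0$ there. This
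particular example is covered by Thm.~\ref{thm4} for small $\epsilon$, through
a ball of intermediate size. We do not know whether every algebraic boundary
of degree at least three has an admissible ball enclosing it. By
Thm.~\ref{thm1} and Lemma~\ref{lem7}, a positive answer would prove the
polynomial conjecture for all $n\ge3$.

\begin{thebibliography}{HV07}

\bibitem[E92]{E92} P. Ebenfelt, Singularities encountered by the analytic
continuation of solutions to Dirichlet's problem, {\it Complex Variables}
{\bf 20} (1992), 75--91.

\bibitem[FR74]{FR74} F. Forelli and W. Rudin, Projections on spaces of
holomorphic functions in balls, {\it Indiana Univ. Math. J.} {\bf 24} (1974),
593--602.

\bibitem[HS94]{HS94} L. J. Hansen and H. S. Shapiro, Functional equations and
harmonic extensions, {\it Complex Variables} {\bf 24} (1994), 121--129.

\bibitem[HV07]{HV07} J. W. Helton and V. Vinnikov, Linear matrix inequality
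representation of sets, {\it Comm. Pure Appl. Math.} {\bf 60} (2007),
654--674.

\bibitem[KS92]{KS92} D. Khavinson and H. S. Shapiro, Dirichlet's problem when
the data is an entire function, {\it Bull. London Math. Soc.} {\bf 24} (1992),
456--468.

\bibitem[L09]{L09} E. Lundberg, Dirichlet's problem and complex lightning
bolts, {\it Comput. Methods Funct. Theory} {\bf 9} (2009), 111--125.

\bibitem[LR11]{LR11} E. Lundberg and H. Render, The Khavinson--Shapiro
conjecture and polynomial decompositions, {\it J. Math. Anal. Appl.}
{\bf 376} (2011), 506--513.

\bibitem[M98]{M98} M. Morimoto, {\it Analytic Functionals on the Sphere},
Amer. Math. Soc., Providence, 1998.

\bibitem[P26a]{P26a} {\it A characterization of ellipses conjectured by
Khavinson and Shapiro}, preprint, arXiv:2612.47130.

\bibitem[P26b]{P26b} {\it Geometric Analysis on Spaces of Harmonic Fields},
preprint, arXiv:2612.49808.

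\bibitem[Re37]{Re37} F. Rellich, St\"orungstheorie der Spektralzerlegung I,
{\it Math. Ann.} {\bf 113} (1937), 600--619.

\bibitem[R08]{R08} H. Render, Real Bargmann spaces, Fischer decompositions,
and sets of uniqueness for polyharmonic functions, {\it Duke Math. J.}
{\bf 142} (2008), 313--352.

\end{thebibliography}

\end{document}
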